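\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbf E}
\newcommand{\T}{\mathbf T}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{cora}{Corollary A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[The index and the number of minimal surfaces]{The index and the number of minimal surfaces for Hitchin representations}
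\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every genus $g\geq 2$ and every split real simple Lie group of rank at least $3$, some Hitchin representation has an equivariant minimal surface of index $3g-3$, the largest possible value, and some Hitchin representation has at least $2^g$ stable equivariant minimal surfaces. In particular, the Labourie Conjecture fails in genus $2$, the case that had remained open. The statement about the index holds in every Cayley component of rank at least $3$. For products of three Fuchsian representations, the number of minimal surfaces is unbounded in each fixed genus.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq2$ and let $G$ be a real semisimple Lie group with symmetric space $N$. For certain $G$, the character variety of $\pi_1(\Sigma_g)$ has components made up of discrete and faithful representations. These higher Teichm\"uller spaces include the Hitchin components of split groups \cite{Hi} and, more generally, the Cayley components \cite{BCGGO}. Each representation in one of these components has an equivariant minimal surface in $N$. When the surface is unique, it attaches a complex structure to the representation, as uniformization does for a Fuchsian group.

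Sagman and Smillie \cite{SS} discovered that in rank at least $3$ and genus at least $3$, the minimal surface of a Hitchin representation can be unstable, and therefore need not be unique. In this paper we remove the restriction on the genus, determine exactly how unstable the surface can be, and show that one representation can have a great many minimal surfaces.

\subsection{The Labourie Conjecture}
Let $\T_g$ be Teichm\"uller space. For $\rho:\pi_1(\Sigma_g)\to G$ and $S\in\T_g$, let $\E_\rho(S)$ be the least energy of a $\rho$-equivariant map $\tilde S\to N$. The critical points of $\E_\rho$ correspond to equivariant conformal harmonic maps. We call these minimal surfaces, and we count them as points of $\T_g$. For Hitchin representations, Labourie proved that $\E_\rho$ is proper and conjectured that it has only one critical point \cite{L1}.

The conjecture holds for simple groups of rank $2$ \cite{Lo,L2}, as does its analogue for maximal representations \cite{CTT}. Markovi\'c \cite{M} found counterexamples for $\PSL(2,\R)^3$ in large genus, and Markovi\'c--Sagman--Smillie \cite{MSS} found them in every genus. Theorem A of \cite{SS} gives a Hitchin representation with a minimal surface of positive index whenever $G$ has rank at least $3$ and $g\geq3$. Genus $2$ is left open there. Recently, Deb--Dhochak--Kumar--Prasad \cite{DDKP} deduced that for $\PSL(n,\R)$, with $n\geq4$ and $g\geq3$, an open set of Hitchin representations has at least three minimal surfaces. In the other direction, the plurisubharmonicity of $\E_\rho$ bounds the index by $3g-3$ \cite{Tol,Sle2}.

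\subsection{Main results}
All of our results hold for any invariant metric on $N$. A representation into a product is called Hitchin if each factor is.

\begin{thma}
Let $G$ be the adjoint form of a split real semisimple Lie group of rank $r\geq3$, and let $g\geq2$. If $G\neq\PSL(2,\R)^r$, then some Hitchin representation $\rho:\pi_1(\Sigma_g)\to G$ has an equivariant minimal surface of index exactly $3g-3$, which is a non-degenerate critical point of $\E_\rho$. If $G=\PSL(2,\R)^r$, then some Hitchin representation has one of index at least $2g-2$.
\end{thma}

A minimum of $\E_\rho$ has index zero, so Theorem A and \cite{L2} settle all cases of the conjecture.

\begin{cora}
Let $G$ be split and simple and let $g\geq 2$. Every Hitchin representation $\pi_1(\Sigma_g)\to G$ has a unique minimal surface if and only if $G$ has rank at most $2$.
\end{cora}

The examples are explicit. Here is the smallest one.

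\begin{thm}\label{thm:psl4}
For $\lambda>0$ large, let $P(x)=\lambda(x^3-x)$, let $S$ be the genus $2$ curve $y^2=P^2-1$, and let $\omega=dx/y$. For all sufficiently large $R$, the Higgs bundle in the $\PSL(4,\R)$-Hitchin section with characteristic polynomial
\[
T^4+R^3(20+4\sqrt2\,iP)\,\omega^3\,T+R^4(-21+12\sqrt2\,iP)\,\omega^4
\]
determines a minimal surface of index $3$.
\end{thm}

Sagman and Smillie expected uniqueness to fail in the other higher Teichm\"uller spaces of rank at least $3$. They observed that their argument applies to any component on which the Hitchin map is surjective, such as Collier's components for $\mathrm{SO}(n,n+1)$. We prove surjectivity for all Cayley components. Besides Hitchin components, these comprise the maximal components of Hermitian groups of tube type and components for $\mathrm{SO}(p,q)$ and the quaternionic exceptional groups.

\begin{thmb}
Let $G$ be simple of real rank at least $3$ and let $g\geq2$. Every Cayley component for $G$ contains a representation with a minimal surface of index $3g-3$. In particular, uniqueness fails in every such component.
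\end{thmb}

A critical point of high index does not by itself force many others, so the next theorem needs a separate argument.

\begin{thmc}
Let $G\neq\PSL(2,\R)^r$ be as in Theorem A and let $g\geq2$. For all $\rho$ in a non-empty open subset of the Hitchin component, $\E_\rho$ has at least $2^g$ local minima. Each such $\rho$ thus has at least $2^g$ stable minimal surfaces.
\end{thmc}

\subsection{The case $\PSL(2,\R)^r$}
For the groups excluded from Theorem C, the count is unbounded even in fixed genus.

\begin{thmd}
For all $g\geq2$, $r\geq3$, and $M\geq1$, there is a product of $r$ Fuchsian representations of $\pi_1(\Sigma_g)$ with at least $M$ equivariant minimal surfaces.
\end{thmd}

A maximal polydisc is totally geodesic, so the same is true of maximal representations into any Hermitian group of rank at least $3$. We do not know whether the count is bounded on a fixed Hitchin component of a simple group.

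\subsection{Catenoidal necks and the idea of the proofs}
By \cite[Theorem B]{SS}, a high energy minimal surface in $N$ is at least as unstable as a limiting minimal surface in a flat, which is well defined up to the Weyl group and translations. The examples in \cite{SS} have trivial Weyl monodromy. We use a rotation of order $3$ or $4$ instead. The quotient of a catenoid by such a rotation is still unstable, and we place one around every curve of a pants decomposition. The use of normal variations with rotational monodromy comes from \cite[Theorem D]{MSS}, and the picture of flat pieces joined by necks is familiar from Traizet's triply periodic surfaces \cite{Tr}.

For Theorem C, we pinch $\Sigma_g$ into $g$ punctured tori and some spheres, with one unstable neck in each torus. The energy degenerates to a sum of $g$ proper subharmonic functions of one complex variable. By the maximum principle, each of them has two separate local minima, and these can be chosen independently.

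For Theorem D we pass to extremal lengths, as in \cite{M,MSS}. Two of the three factors give a function that is periodic under a Dehn twist and oscillates within each period. The third factor keeps the twisting curve from pinching, and hardly detects the twist.

\section{Preliminaries}

Throughout, $G$ is an open subgroup of the real points of a connected semisimple algebraic group, with no compact factors. We write $N=G/K$ and $\mathfrak g=\kk\oplus\p$, and $\nu$ is the invariant metric. We fix a maximal abelian subspace $\aaa\subset\p$ of dimension $r$, with restricted roots $\Delta$ and Weyl group $W$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The energy functional}
The energy of an equivariant map is $\mathcal E(f)=\frac12\int_S|df|^2$. The index of a minimal map is that of the second variation of area on compactly supported equivariant variations.

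Suppose that $\rho:\pi_1(\Sigma_g)\to G$ is Hitchin or lies in a Cayley component. Then $\rho$ is Anosov and lies in no proper parabolic subgroup \cite{BCGGO,GLW}, and the following facts are known.
\begin{itemize}
\item Each $S$ carries a unique equivariant harmonic map \cite{C}. The function $\E_\rho$ is smooth and depends continuously on $\rho$ \cite{Sle1}.
\item $\E_\rho$ is proper \cite{L1,GW} and plurisubharmonic \cite{Tol,Sle2}.
\item At a critical point, the Morse index of $\E_\rho$ is the index of the minimal surface \cite[Theorem 3.4]{Ej}.
\end{itemize}

\begin{lem}\label{lem:bound}
The index is at most $3g-3$, and a critical point of index $3g-3$ is non-degenerate.
\end{lem}
\begin{proof}
The Hessian satisfies $H(v)+H(iv)\geq0$. If it is negative definite on a real subspace $V$, it is therefore positive definite on $iV$.
\end{proof}

Write $\ell_\rho(\gamma)$ for the translation length of $\rho(\gamma)$. Using the conformal metric $|df|$ in the definition of extremal length gives, for any equivariant map $f$ on any Riemann surface $S$,
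\begin{equation}\label{eq:length}
\ell_\rho(\gamma)^2\leq2\,\mathcal E(f)\Ext_S(\gamma).
\end{equation}

\begin{defn}
A \emph{well} of a continuous function is a non-empty compact set on which the minimum is attained only at interior points.
\end{defn}

A well contains a local minimum, and it remains a well after a uniformly small perturbation of the function.

\subsection{Higgs bundles and Hitchin representations}
Let $p=(p_1,\dots,p_r)$ be homogeneous generators of the $K^\C$-invariant polynomials on $\p^\C$, of degrees $m_i\geq2$. An equivariant harmonic map $h$ has Higgs field $\phi=\partial h$, and the Hitchin map sends it to
\[
p(\phi)\in\textstyle\bigoplus_iH^0(S,\K^{m_i}),
\]
where $\K$ is the canonical bundle. For $G$ split and $S$ closed, the Hitchin map restricts to a bijection on the Hitchin component \cite{Hi}.

Simpson's estimate \cite[Proposition 2.1]{Mo} says that if $h$ is harmonic on a Euclidean disc of radius $d$, and the eigenvalues of $\ad\phi$ are bounded by $M$, then at the center
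\begin{equation}\label{eq:simpson}
|dh|\leq C(M+1/d).
\end{equation}

We need two consequences of positivity. The first is the collar lemma of \cite{BGLPW}, due to Lee--Zhang \cite{LZ} for $\PSL(n,\R)$. The second holds because Hitchin representations are positively ratioed \cite{BGLPW}, so that the symmetrized length for each fundamental weight is given by a geodesic current \cite{MZ}. We take the sum of these currents.

\begin{thm}\label{thm:positive}
There is a constant $C=C(G,\nu)$ such that the following hold for every Hitchin representation $\rho$.
\begin{enumerate}
\item If $\gamma$ and $\gamma'$ intersect essentially, then $e^{-C\ell_\rho(\gamma)}+e^{-C\ell_\rho(\gamma')}<1$.
\item There is a geodesic current $\mu$ with $C^{-1}\ell_\rho(\gamma)\leq i(\mu,\gamma)\leq C\ell_\rho(\gamma)$ for all $\gamma$.
\end{enumerate}
\end{thm}

\subsection{High energy minimal maps}
Here $S$ is any Riemann surface, not necessarily closed.

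\begin{defn}
\emph{Weierstrass data} on $S$ is a holomorphic $\aaa^\C$-valued $1$-form $\theta$ on $\tilde S$, equivariant for a homomorphism $\chi:\pi_1(S)\to W$, such that $\nu(\theta,\theta)=0$ and the forms $\alpha(\theta)$, $\alpha\in\Delta\cup\{0\}$, are pairwise distinct. We write $\Ind(\theta)$ for the index of the minimal map $2\re\int\theta$ with respect to compactly supported sections of the flat bundle $F=\tilde S\times_\chi\aaa$.
\end{defn}

The differentials $p(\theta)$ descend to $S$. The next result is \cite[Theorem B]{SS}. It is stated there for rays of stable Higgs bundles on closed surfaces, but the proof is local, and we recall it in the form that we need.

\begin{thm}[Sagman--Smillie]\label{thm:SS}
Suppose that $\Ind(\theta)\geq m$. For $R$ sufficiently large, every equivariant harmonic map $h:\tilde S\to N$ with $p(\partial h)=p(R\theta)$ is minimal and has index at least $m$. The variations can be supported where $h$ is an immersion.
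\end{thm}
\begin{proof}
The map $h$ is conformal because $\nu$ is an invariant polynomial. Its second variation of area is \cite[section 3.1]{SS}
\[
Q_h(X)=2\int_S|\partial X|^2-\frac{2|\langle\partial X,\phi\rangle|^2}{|\phi|^2}+|[X,\phi]|^2.
\]
The second variation $Q_\theta$ in the flat is given by the first two terms, with $\theta$ in place of $\phi$. Let $B$ be the discrete set where two of the forms $\alpha(\theta)$ agree. By the logarithmic cut-off trick, $Q_\theta$ is negative definite on an $m$-dimensional space of sections $\xi$ with compact support in $S-B$.

On $S-B$, the field $\phi$ is conjugate to $R\theta$, by an element that is unique up to the centralizer of $\aaa$. This embeds $F\otimes\C$ holomorphically in $h^*TN\otimes\C$. Locally $\ad\xi=\sum_\alpha\alpha(\xi)\pi_\alpha$, where the $\pi_\alpha$ are the eigenprojections of $\ad\phi$. Mochizuki's estimates (\cite[Propositions 2.3 and 2.10]{Mo}, as stated in \cite[section 3.3]{SS}) show that $\pi_\alpha-\pi_\alpha^*$ and $\nabla\pi_\alpha$ are $O(e^{-cR})$ on compact subsets of $S-B$, with constants independent of $h$. Let $X$ be the real part of $\xi$ in $h^*TN\otimes\C$. Up to exponentially small errors, $X=\xi$, $\nabla X=d\xi$, $[X,\phi]=0$, and the embedding is isometric. Thus $Q_h(X)\to Q_\theta(\xi)$, uniformly in $h$ and in $\xi$ of unit size.
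\end{proof}

\section{Minimal surfaces of maximal index}

We first construct Weierstrass data with many unstable necks, and then prove Theorems A and B. From now on $r\geq3$.

\subsection{The limiting objects}\label{sec:models}
If the Dynkin diagram has an edge, let $\Pi\subset\aaa$ be the plane dual to two adjacent simple roots. Choose an orthonormal basis $e_1,e_2$ of $\Pi$ with $e_1$ along a root. The two root reflections generate a dihedral group acting trivially on $\Pi^\perp$. It contains the reflection in $e_1^\perp$ and the rotation through $2\pi/k$, for $k=3$ or $k=4$. If $G=\PSL(2,\R)^r$, let $e_1,e_2$ lie along the first two factors, let $\Pi$ be their span, and put $k=2$. In either case choose a unit vector $e_3\in\Pi^\perp$ such that distinct elements of $\Delta\cup\{0\}$ have distinct restrictions to $\Pi\oplus\R e_3$. A generic $e_3$ will do.

We use the classical Weierstrass formula
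\begin{equation}\label{eq:weier}
\theta=\Big(\frac{w^{-1}-w}{2}\,e_1+\frac{i(w^{-1}+w)}{2}\,e_2+e_3\Big)\omega,
\qquad w^k+w^{-k}=2P(x),
\end{equation}
on the following double covers $S$ of the $x$-sphere, where $\lambda>0$ is large.
\[
\begin{array}{c|c|c|c|c}
 &k&P(x)&y^2&\omega\\ \hline
\text{(a)}&3&\lambda(x^3-x)&P^2-1&dx/y\\
\text{(b)}&4&1+\lambda(x^4-x^2)&(P^2-1)/x^2&dx/y\\
\text{(c)}&2&\lambda(x-x^{-1})&x^3(P^2-1)&\sqrt x\,dx/y\\
\text{(d)}&3\text{ or }4&x&(x^2-1)(x-\lambda)&dx/y
\end{array}
\]
In (a), (b), and (c), $S$ is closed of genus $2$. In (d), $S$ is a torus punctured at $x=\infty$. Model (c) belongs to the class considered in \cite[Theorem D]{MSS}.

\begin{lem}\label{lem:data}
In each model, \eqref{eq:weier} defines Weierstrass data. In model (d), each $p_i(\theta)$ has a pole of order less than $m_i$ at the puncture.
\end{lem}
\begin{proof}
Clearly $\nu(\theta,\theta)=0$. The functions $1,w,w^{-1}$ are linearly independent, so the forms $\alpha(\theta)$ are distinct by the choice of $e_3$. It remains to check holomorphicity and equivariance. Note that $w\mapsto e^{2\pi i/k}w$ rotates $\theta$ through $2\pi/k$ in $\Pi$, and that $w\mapsto w^{-1}$ reflects it in $e_1^\perp$.

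In (a) and (b), $w^k=P+\sqrt{P^2-1}$ is a meromorphic function on $S$ with divisor $k(\infty_--\infty_+)$, and $\omega$ has divisor $\infty_-+\infty_+$. So $w$ is meromorphic on $\tilde S$, the forms $w^{\pm1}\omega$ are holomorphic, and the monodromy consists of rotations in $W$.

In (c), the squares of the three coordinates of $\theta$ are
\[
\tfrac12x(P-1)\frac{dx^2}{y^2},\qquad-\tfrac12x(P+1)\frac{dx^2}{y^2},\qquad x\frac{dx^2}{y^2}.
\]
Each is a holomorphic quadratic differential with double zeros at two Weierstrass points. So the coordinates are holomorphic on $\tilde S$, and the monodromy changes their signs, which can be done within $W$. Their product $\pm\frac i2\,dx^3/y^2$ is single-valued, so the monodromy again acts on $\Pi\oplus\R e_3$ by rotations.

In (d), $x^2-1$ has only double zeros on $S$. Hence $w$ is holomorphic and nowhere zero on $\tilde S$, and the monodromy lies in the dihedral group. In a coordinate $z$ at the puncture, $|w|^{\pm1}=O(|z|^{-2/k})$. The pole of $p_i(\theta)$ thus has order at most $2m_i/k<m_i$.
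\end{proof}

Call an annulus in $S$ \emph{unstable} if it supports a section $\xi$ with $Q_\theta(\xi)<0$.

\begin{lem}\label{lem:necks}
For $\lambda$ large, models (a), (b), (c), and (d) contain respectively $3$, $3$, $2$, and $1$ pairwise disjoint unstable annuli, each of them non-separating.
\end{lem}
\begin{proof}
Fix $s_0>0$ and an even function $\varphi\in C_c^\infty(-s_0,s_0)$ with
\[
I=\int_\R\Big(\varphi'(s)^2-\frac{2\varphi(s)^2}{\cosh^2s}\Big)ds<0.
\]
Any sufficiently dilated bump function works. Let $\Omega$ be the filled ellipse
\[
\Omega=\big\{\tfrac12(w^k+w^{-k}):\big|\log|w|\big|<s_0\big\}.
\]
It contains $\pm1$ and does not depend on $\lambda$.

As $\lambda\to\infty$, all critical values of $P$ leave $\overline\Omega$, except for $P(0)=1$ in (b). So $P^{-1}(\Omega)$ consists of three discs around $-1,0,1$ in (a) and (b), two discs around $\pm1$ in (c), and the disc $\Omega$ in (d). Each of these discs contains exactly two branch points of $x:S\to\mathbb{CP}^1$. For the middle disc in (b), they are the two preimages of $-1$. For the others, they are the preimages of $1$ and $-1$. Each disc therefore lifts to an annulus $A\subset S$, which is non-separating because there are branch points outside the disc.

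Over $A$, the surface $2\re\int\theta$ is immersed in $\Pi\oplus\R e_3$, with unit normal
\[
\mathbf n=\frac{2\re(w)\,e_1+2\im(w)\,e_2+(|w|^2-1)\,e_3}{|w|^2+1}.
\]
The monodromy of $A$ acts on $\Pi\oplus\R e_3$ by a rotation. We saw this in (a), (b), and (c), and it holds in (d) because $w^k=x+y/\sqrt{x-\lambda}$ is single-valued on $A$. Hence $\xi=\varphi(\log|w|)\,\mathbf n$ is a section of $F$ with compact support in $A$. Writing $\log w=s+i\vartheta$, the classical second variation formula reads
\[
Q_\theta(\xi)=\int_A|d\varphi|^2-|d\mathbf n|^2\varphi^2=\int_A\Big(\varphi'(s)^2-\frac{2\varphi(s)^2}{\cosh^2s}\Big)ds\wedge d\vartheta.
\]
The last integrand is the pullback by $P$ of a form on $\Omega$ with integral $\pi I/k$. Since $P:A\to\Omega$ is proper and holomorphic, $Q_\theta(\xi)<0$.
\end{proof}

\begin{prop}\label{prop:index}
For every $g\geq2$ there is Weierstrass data on a closed surface of genus $g$ with $\Ind(\theta)\geq3g-3$ if $k\in\{3,4\}$, and with $\Ind(\theta)\geq2g-2$ if $k=2$.
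\end{prop}
\begin{proof}
Start with model (a), (b), or (c). Algebraic intersection with the core of one annulus defines a surjection $\pi_1(S)\to\Z/(g-1)$ that kills the cores of all the annuli. The associated cover has genus $g$, and each annulus has $g-1$ homeomorphic lifts. These are unstable for the pullback of $\theta$, and sections with disjoint supports are orthogonal for $Q_\theta$.
\end{proof}

\subsection{Hitchin representations}
\begin{proof}[Proof of Theorem A]
Take $\theta$ from Proposition \ref{prop:index}, and let $\rho$ be the Hitchin representation over $p(R\theta)$, with $R$ large. Theorem \ref{thm:SS} gives the lower bound on the index. Lemma \ref{lem:bound} gives the upper bound and the non-degeneracy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psl4}]
Use model (a), with $e_1,e_2,e_3$ the unit vectors along the diagonal matrices $(0,1,-1,0)$, $(2,-1,-1,0)$, and $(1,1,1,-3)$. Up to a positive factor, the entries of $\theta/\omega$ are $-3$ and $1+i\sqrt2(\zeta w+\zeta^{-1}w^{-1})$, where $\zeta^3=1$. These are the roots of
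\[
(T+3)\big((T-1)^3+6(T-1)+4\sqrt2\,iP\big).
\]
Expanding gives the stated polynomial.
\end{proof}

\subsection{Cayley components}
Let $G$ be simple and $S$ closed. The moduli space $\mathcal M_G$ of $G$-Higgs bundles is a complex variety. A holomorphic family of semistable Higgs bundles maps holomorphically to it, semistability is an open condition, and the Hitchin map is proper (see \cite{Sch}).

We recall the construction of \cite[Theorem B]{BCGGO}. It starts from a so-called magical $\mathfrak{sl}_2$-triple, whose nilpotent elements $e,f$ lie in $\p^\C$. The centralizer $Z\subset K^\C$ of the triple is the complexified maximal compact subgroup of a semisimple group $G'$, possibly finite, with complexified Cartan decomposition $\mathfrak z\oplus\mathfrak m$. As a $Z$-module, $V=\p^\C\cap\ker\ad e$ is the sum of $\mathfrak m$ and some trivial lines. For a certain $\mathcal L=\K^{d}$ with $d\geq2$, consider the following data: a holomorphic $Z$-bundle $\mathcal P$, a section $\psi\in H^0(\mathcal P(\mathfrak m)\otimes\mathcal L)$, and one holomorphic differential $q_j$ of a specified degree at least $2$ for each trivial line. These determine a $G$-Higgs bundle whose Higgs field, in local trivializations, is
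\[
\phi=f+\psi+\textstyle\sum_jq_j\in f+V.
\]
As $(\mathcal P,\psi)$ ranges over the polystable pairs, these Higgs bundles fill out a union of components of $\mathcal M_G$, the Cayley components.

\begin{prop}\label{prop:surj}
The Hitchin map is surjective on each Cayley component.
\end{prop}
\begin{proof}
Call $X\in\p^\C$ regular if its $K^\C$-orbit has codimension $r$. By Kostant--Rallis \cite{KR}, $dp$ has rank $r$ at regular points, the fibers of $p$ have pure codimension $r$, and regular points are dense in each fiber. A generic fiber is a single orbit, so the non-regular locus has codimension at least $2$.

\emph{Step 1: the component contains the class of a semistable Higgs bundle that is regular at every point of $S$.} Choose data $(\mathcal P,\psi,q)$ in the component. Deformations of $(\mathcal P,\psi)$ are governed by the complex \cite{BR}
\[
\mathcal D=\big[\mathcal P(\mathfrak z)\xrightarrow{\ad\psi}\mathcal P(\mathfrak m)\otimes\mathcal L\big].
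\]
Let $x\in S$. By Serre duality, if $\HH^2(\mathcal D(-x))\neq0$, then there is a non-zero map $\mathcal L\K^{-1}(-x)\to\mathcal P(\mathfrak m)$ whose image is killed by $\ad\psi$. The source has degree at least $2g-3>0$. This contradicts the semistability of the adjoint $\mathcal L$-twisted Higgs bundle, which has degree zero. So $\HH^2(\mathcal D(-x))=0$, and in the same way $\HH^2(\mathcal D)=0$.

The second vanishing gives a versal family of pairs over a ball in $\HH^1(\mathcal D)$. The first shows that $\HH^1(\mathcal D)$ surjects onto $\HH^1(\mathcal D|_x)=\mathfrak m/[\mathfrak z,\psi(x)]$. Letting the $q_j$ vary as well, we obtain a family of semistable $G$-Higgs bundles with fields $\phi_u$, parametrized by a ball $U$. Powers of $\K$ have no base points, so at the center of $U$, the derivative of $u\mapsto\phi_u(x)$ and the tangent space to the $Z$-orbit together span $V$. The Slodowy slice $f+V$ is transverse to all $K^\C$-orbits. After shrinking $U$, it follows that
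\[
(a,u,x)\mapsto\mathrm{Ad}_a\,\phi_u(x)\in\p^\C,\qquad a\in K^\C,
\]
is a submersion in each local trivialization. The set of $(u,x)$ at which $\phi_u(x)$ is not regular thus has codimension at least $2$ in $U\times S$, and cannot project onto $U$.

\emph{Step 2: the image contains an open set.} Let $(\mathcal Q,\phi)$ be the $G$-Higgs bundle from Step 1, with deformation complex $\mathcal D'=[\mathcal Q(\kk^\C)\to\mathcal Q(\p^\C)\otimes\K]$. By regularity, $dp$ identifies the cokernel sheaf with $\bigoplus_i\K^{m_i}$. Since $S$ is a curve, the hypercohomology spectral sequence shows that $\HH^2(\mathcal D')=\bigoplus_iH^1(\K^{m_i})=0$ and that
\[
dp:\HH^1(\mathcal D')\to\textstyle\bigoplus_iH^0(\K^{m_i})
\]
is onto. So the versal family of $(\mathcal Q,\phi)$ has a smooth base, on which the Hitchin map is a submersion.

By properness and Remmert's theorem, the image of the component is a closed analytic subset of a vector space. As it contains an open set, it is the whole space.
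\end{proof}

\begin{proof}[Proof of Theorem B]
The Dynkin diagram has an edge, so Proposition \ref{prop:index} gives $\theta$ with $\Ind(\theta)\geq3g-3$. By Proposition \ref{prop:surj}, the component contains a polystable Higgs bundle over $p(R\theta)$ for every $R$. Apply Theorem \ref{thm:SS} and Lemma \ref{lem:bound} to its harmonic map. A minimum of $\E_\rho$ gives a second minimal surface.
\end{proof}

\section{Exponentially many stable minimal surfaces}

In this section $G$ is as in Theorem C.

\subsection{A degenerating family}\label{sec:plumb}
Fix a multicurve $\Gamma$ that cuts $\Sigma_g$ into one-holed tori $\Sigma^1,\dots,\Sigma^g$ and pairs of pants $\Sigma^{g+1},\dots,\Sigma^{2g-2}$. Let $\HH$ be the upper half-plane. For $\tau\in\HH^g$, let $S(\tau,0)$ be the marked nodal surface, with $\Gamma$ pinched, whose parts $S^j(\tau)$ are the tori $\C/(\Z+\tau_j\Z)$ punctured at $0$ and $g-2$ thrice-punctured spheres. At the punctures, use the flat coordinate on the tori and fixed coordinates on the spheres. Let $S(\tau,t)$ be the surface obtained by opening every node $zz'=0$ to $zz'=t$. For small $t>0$, we mark these surfaces continuously. The map $\tau\mapsto S(\tau,t)\in\T_g$ is then holomorphic on any given relatively compact polydisc.

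Let $\tau_0\in\HH$ be the modulus of model (d), let $\theta$ be its Weierstrass data, and put $\tau^0=(\tau_0,\dots,\tau_0)$. Fix $R$ large enough for Theorem \ref{thm:SS} with $m=1$. On $S(\tau^0,0)$, consider the differential of degree $m_i$ that equals $p_i(R\theta)$ on each torus and $0$ on each sphere. By Lemma \ref{lem:data}, it is a section of the $m_i$-th power of the dualizing sheaf that vanishes at the nodes. On a stable curve this power has no $H^1$, so the section extends holomorphically to the family $S(\tau^0,t)$. Let $\rho_t$ be the Hitchin representation determined by these differentials on $S(\tau^0,t)$, and let $h_t$ be its harmonic map. We do not need $h_t$ to be conformal.

Near a node, the differentials have the form $b_i(z,z')(dz/z)^{m_i}$, with $b_i$ holomorphic and $b_i(0,0)=0$. Give the plumbing cylinder the metric $|dz/z|$, and let $D$ be the distance to its boundary. Then $b_i=O(e^{-D})$, so the eigenvalues of the Higgs field are $O(e^{-cD})$. Applying \eqref{eq:simpson} on discs of radius $D/2$ in the universal cover gives
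\begin{equation}\label{eq:decay}
|dh_t|\leq C/D\qquad\text{for }D\geq1,
\end{equation}
uniformly in $t$. Hence the energy of $h_t$ in the region $D\geq D_0$ is $O(1/D_0)$, and
\begin{equation}\label{eq:short}
\lim_{t\to0}\ell_{\rho_t}(\gamma)=0\qquad\text{for }\gamma\in\Gamma.
\end{equation}

On compact subsets of the parts, \eqref{eq:simpson} bounds $|dh_t|$ uniformly. We can therefore choose $t_n\to0$ with the following property, where $\rho_n=\rho_{t_n}$ and $h_n=h_{t_n}$. For each $j$, after conjugation, $\rho_n|_{\pi_1(\Sigma^j)}$ converges to a representation $\rho^j$, and $h_n$ converges smoothly on compact sets to a $\rho^j$-equivariant harmonic map $h^j$ on the universal cover of $S^j(\tau^0)$. By \eqref{eq:decay},
\begin{equation}\label{eq:sum}
\mathcal E(h_n)\to\textstyle\sum_j\mathcal E(h^j)<\infty.
\end{equation}
For $j\leq g$ we have $p(\partial h^j)=p(R\theta)$, so $h^j$ is an unstable minimal map.

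\subsection{Convergence of the energy}
Let $\E^j$ be the infimum of the energies of $\rho^j$-equivariant maps on $S^j(\tau)$. It is a continuous function of $\tau_j$ for $j\leq g$, and a constant for $j>g$. Put $\E^\infty(\tau)=\sum_j\E^j$.

\begin{prop}\label{prop:gamma}
Let $\tau\in\HH^g$.
\begin{enumerate}
\item If $Y_n\in\T_g$ converges to $S(\tau,0)$ in augmented Teichm\"uller space, then $\liminf\E_{\rho_n}(Y_n)\geq\E^\infty(\tau)$.
\item $\lim\E_{\rho_n}(S(\tau,t_n))=\E^\infty(\tau)$.
\end{enumerate}
\end{prop}
\begin{proof}
A representation is completely reducible if each of its fixed points in $\partial_\infty N$ has an opposite fixed point. The conjugacy classes of such representations form the largest Hausdorff quotient of the space of all conjugacy classes \cite{Pa}.

We first recall why a representation is completely reducible if it has a finite energy equivariant harmonic map $h$ on a punctured surface. Let $b$ be a Busemann function of a fixed point. Then $b\circ h$ is subharmonic, and its differential descends to an $L^2$ form on the surface. Integrating its Laplacian against logarithmic cut-offs shows that it is harmonic. So $dh$ takes values in the kernel of the Hessian of $b$. Consequently $h$ lies in the parallel set of a single geodesic ending at the fixed point, and the other endpoint of that geodesic is also fixed.

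(1) Pass to a subsequence realizing the lower limit, which we may assume finite. The hyperbolic metrics of $Y_n$ converge smoothly on compact subsets of each $S^j(\tau)$. By the Bochner formula, the $\rho_n$-equivariant harmonic maps on $Y_n$ are uniformly Lipschitz on such sets. After conjugation and a further subsequence, they converge to a finite energy harmonic map on $S^j(\tau)$, equivariant for a limit $\rho'$ of conjugates of $\rho_n|_{\pi_1(\Sigma^j)}$. Both $\rho'$ and $\rho^j$ are completely reducible, so they are conjugate. Fatou's lemma now gives (1).

(2) By (1), only the upper bound is needed. Identify $S^j(\tau)$ with $S^j(\tau^0)$ by diffeomorphisms that respect the markings and are the identity in the coordinates near the punctures. Let $f$ be a smooth $\rho^j$-equivariant map of finite energy. On an end $[0,\infty)\times S^1$, the function $u=d(f,h^j)$ has $du\in L^2$. So $\|u(s,\cdot)\|_{L^2(S^1)}=o(\sqrt s)$, and
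\[
D^{-2}\int_{[D,2D]\times S^1}u^2\to0\qquad\text{as }D\to\infty.
\]
Since $N$ is non-positively curved, the geodesic interpolation from $f$ to $h^j$ over $[D,2D]\times S^1$ has derivative at most $|df|+|dh^j|+u/D$, and its energy tends to zero. At an arbitrarily small cost, we may thus assume that $f=h^j$ near the punctures.

Over a large compact part of $S^j(\tau)$, the flat $N$-bundles of $\rho_n$ converge smoothly to that of $\rho^j$. There, $f$ is a $C^1$ limit of $\rho_n$-equivariant maps that agree with $h_n$ near the boundary. Do this for each $j$, and extend by $h_n$ over the rest of the cylinders. By \eqref{eq:decay}, the extension contributes arbitrarily little energy.
\end{proof}

\subsection{The energy of one torus}
Fix $j\leq g$. The functions $\tau\mapsto\E_{\rho_n}(S(\tau,t_n))$ are plurisubharmonic. They are locally uniformly bounded, because a quasiconformal change of domain multiplies energy by at most its dilatation. By Proposition \ref{prop:gamma}, $\E^j$ is therefore subharmonic on $\HH$. Comparing Proposition \ref{prop:gamma}(2) with \eqref{eq:sum} also gives $\E^j(\tau_0)=\mathcal E(h^j)$.

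\begin{lem}\label{lem:proper}
$\E^j$ is proper on $\HH$.
\end{lem}
\begin{proof}
Following McShane--Rivin \cite{MR}, we build a norm on homology. Represent each $v\in H_1(\Sigma^j,\Z)=\Z^2$ by parallel copies of a simple closed curve. Let $\mu_n$ be the current that Theorem \ref{thm:positive} attaches to $\rho_n$. The oriented smoothing of $v\cup v'$ is the multicurve $v+v'$, and smoothing does not increase intersection numbers. So $v\mapsto i(\mu_n,v)$ extends to a seminorm on $\R^2$. A subsequence converges to a seminorm that is comparable to $\ell_{\rho^j}$ on primitive classes.

If this seminorm had a kernel, there would be primitive classes $v$ with $\ell_{\rho^j}(v)$ arbitrarily small. Each of them crosses $(1,0)$ or $(0,1)$, which contradicts the limit of the inequality in Theorem \ref{thm:positive}(1). Hence $\ell_{\rho^j}(v)\geq c|v|$. By \eqref{eq:length}, for $\sigma\in\HH$,
\[
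\frac{|v_1+v_2\sigma|^2}{\im\sigma}\geq\frac{c\,|v|^2}{\E^j(\sigma)}
\]
for all primitive $v$, and so for all $v\in\R^2$. The left side is a quadratic form of determinant one. An upper bound on $\E^j(\sigma)$ thus confines $\sigma$ to a compact set.
\end{proof}

\begin{lem}\label{lem:wells}
$\E^j$ has two disjoint wells.
\end{lem}
\begin{proof}
Put $E_0=\E^j(\tau_0)$, the area of $h^j$. There is a variation $f_s$ of $h^j$, compactly supported where $h^j$ is immersed, with area at most $E_0-cs^2$. The conformal structures induced by $f_s$ trace out a smooth path $\sigma(s)\in\HH$ with $\sigma(0)=\tau_0$. Precomposing the conformal map $f_s$ with an affine map of tori gives
\begin{equation}\label{eq:cosh}
\E^j(\sigma)\leq(E_0-cs^2)\cosh d_\HH(\sigma,\sigma(s))\qquad\text{for all }\sigma\in\HH.
\end{equation}
Taking $\sigma=\tau_0$ shows that $\sigma'(0)\neq0$. Taking $\sigma=\sigma(s)$ shows that for small $s\neq0$, the path lies in the open set $U=\{\E^j<E_0\}$.

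Suppose that the two halves of the path lie in the same component of $U$. Then there is a Jordan curve in $U\cup\{\tau_0\}$ that agrees with the path near $\tau_0$. By the maximum principle, $\E^j<E_0$ inside this curve, and in particular on a round disc tangent to it at $\tau_0$. Hopf's lemma gives $\E^j(\sigma)\leq E_0-c|\sigma-\tau_0|$ on a small sector with vertex $\tau_0$. In all other directions, $\E^j(\sigma)\leq E_0+C|\sigma-\tau_0|^2$ by \eqref{eq:cosh} with $s=0$. The mean of $\E^j$ over a small circle around $\tau_0$ is then less than $E_0$, contradicting subharmonicity.

So $U$ has at least two components. By Lemma \ref{lem:proper}, for small $\delta>0$ their intersections with $\{\E^j\leq E_0-\delta\}$ are wells.
\end{proof}

\begin{proof}[Proof of Theorem C]
Complete $\Gamma$ to a pants decomposition by adding one curve in each torus. For $Y\in\T_g$, let $\tau_j(Y)\in\HH$ be the punctured torus with the same Fenchel--Nielsen coordinates as $Y$ at the $j$-th added curve. For each $j\leq g$, choose one of the two wells $\mathcal W_j$ of $\E^j$, and set
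\[
\mathcal X=\{Y\in\T_g:\tau_j(Y)\in\mathcal W_j\text{ for all }j,\ \ \ell_Y(\gamma)\leq1\text{ for all }\gamma\in\Gamma\},
\]
where $\ell_Y$ is hyperbolic length. This gives $2^g$ disjoint closed sets. By properness, $\E_{\rho_n}|_{\mathcal X}$ attains its minimum on a non-empty compact set. We claim that for large $n$, this set lies in the interior of $\mathcal X$.

Otherwise, along a subsequence, there are minimizers $Y_n\in\partial\mathcal X$. Let $\tau^*$ minimize $\E^\infty$ on $\prod_j\mathcal W_j$. It is an interior point, so $S(\tau^*,t_n)\in\mathcal X$ for large $n$, and Proposition \ref{prop:gamma}(2) gives
\begin{equation}\label{eq:limsup}
\limsup\E_{\rho_n}(Y_n)\leq\E^\infty(\tau^*).
\end{equation}
Suppose that for some $\gamma\in\Gamma$, the lengths $\ell_{Y_n}(\gamma)$ are bounded below along a subsequence. All pants curves have bounded length, so $\gamma$ is crossed by a simple closed curve $\gamma_n$ of bounded hyperbolic length, and hence of bounded extremal length \cite{Mas}. By \eqref{eq:length} and \eqref{eq:limsup}, $\ell_{\rho_n}(\gamma_n)$ is bounded. In view of \eqref{eq:short}, this contradicts Theorem \ref{thm:positive}(1).

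Thus all of $\Gamma$ is pinched, and a subsequence of $Y_n$ converges to $S(\tau,0)$ for some $\tau\in\prod_j\mathcal W_j$. By Proposition \ref{prop:gamma}(1) and \eqref{eq:limsup}, $\tau$ minimizes $\E^\infty$ on this product, so it is an interior point. Then $Y_n$ is interior to $\mathcal X$ for large $n$, a contradiction.

For large $n$, each of the sets $\mathcal X$ therefore contains a well of $\E_{\rho_n}$. These $2^g$ wells persist for all representations near $\rho_n$.
\end{proof}

\section{Unboundedly many minimal surfaces in fixed genus}

We now prove Theorem D. For any multicurve $F$, there is a ray of Fuchsian representations $\rho_s$ such that $s^{-1}\E_{\rho_s}$ converges on $\T_g$ to a positive multiple of $\Ext(F)$, namely the energy of the harmonic map to the dual tree (\cite{W}, \cite[section 3.3]{MSS}). The convergence is locally uniform, since the functions $\log\E_{\rho_s}$ are uniformly Lipschitz for the Teichm\"uller metric. So we look for wells of sums of extremal lengths.

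\subsection{Extremal lengths near a separating node}
Let $g=2$, and consider the surfaces $S(\tau,t)$ of section \ref{sec:plumb}, now with $t$ complex and $\tau$ close to $\mathbf i=(i,i)$. Let $\gamma$ be the separating curve, and let $a_j,b_j$ be the curves in the $j$-th torus corresponding to $1,\tau_j$. The period matrix is \cite{Y}
\begin{equation}\label{eq:period}
Z=\begin{pmatrix}\tau_1&-2\pi it\\-2\pi it&\tau_2\end{pmatrix}+O(t^2).
\end{equation}
Adding $2\pi$ to $\arg t$ performs a Dehn twist about $\gamma$. It follows that $(\tau,\log t)$ are coordinates on an open subset of $\T_2$. Fix a simple closed curve $\beta$ with $i(\beta,\gamma)=2$, and define functions on $\T_2$ by
\[
A=\Ext(a_1+a_2)+\Ext(b_1+b_2),\qquad B=\Ext(\beta).
\]
The function $A$ is invariant under the Dehn twist. Parts (2) and (3) of the next lemma show that it oscillates.

\begin{lem}\label{lem:A}
We have $A>4$ on $\T_2$. Moreover, there is $c_0>0$ such that near $(\mathbf i,0)$,
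\begin{enumerate}
\item $A(\tau,t)\geq4+\frac12|\tau-\mathbf i|^2-C|t|$;
\item $A(\tau,t)\geq4+\frac12|\tau-\mathbf i|^2+8\pi|t|-C|t|^2$ if $t\in\R$;
\item $A(\mathbf i,t)\leq4+(8\pi-c_0)|t|+C|t|^2$ if $t\in i\R^+$.
\end{enumerate}
\end{lem}
\begin{proof}
The two multicurves have intersection number $2$, so the product of their extremal lengths is at least $4$. Equality would make them, up to scale, the horizontal and vertical foliations of one quadratic differential \cite[Theorem 5.1]{GM}. This is impossible because both miss $\gamma$. Hence $A>4$.

The extremal length of a multicurve is at least the squared Hodge norm of its homology class, for any choice of orientations. For the class $m\cdot a+m'\cdot b$, this squared norm is $(m+Zm')^*(\im Z)^{-1}(m+Zm')$. Add the squared norms of $a_1\pm a_2$ and $b_1\mp b_2$. The result is a smooth function of $(\tau,t)$, whose value at $t=0$ is $4+\sum_j|\tau_j-i|^2/\im\tau_j$. By \eqref{eq:period}, its derivative at $(\mathbf i,0)$ in the real $t$-direction is $\pm8\pi$. Taylor's theorem gives (1), and gives (2) when the sign is that of $t$.

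For (3), write $t=i\kappa^2$, so that the surface consists of two square tori with the discs $|z|<\kappa$ removed. Fix a radial cut-off function $\eta$ that equals $1$ near $0$ and is supported in $|z|<1/3$. On each torus put
\[
v=\im\big(z+\eta(z)\kappa^2/z\big)\in\R/\Z.
\]
This function vanishes exactly on the circle $|z|=\kappa$ and the line $\im z=0$. The complement of its zero set is an annulus homotopic to $a_j$, across which $v$ runs from $0$ to $1$. Expanding the square and integrating by parts, its Dirichlet integral on each torus is
\[
(1-\pi\kappa^2)+2\pi\kappa^2+\pi\kappa^2+O(\kappa^4).
\]
By the coarea formula and Cauchy--Schwarz, $\Ext(a_1+a_2)\leq\int|dv|^2=2+4\pi\kappa^2+O(\kappa^4)$. Using real parts gives the same bound for $b_1+b_2$.

We improve the first bound by moving the circle along which the tori meet. Write $z=\kappa e^{s+i\vartheta}$ and $z'=t/z$. For small $\kappa$,
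\[
v=2\kappa\sinh s\sin\vartheta\quad(0\leq s\leq1),\qquad v=-2\kappa\sinh s\cos\vartheta\quad(-1\leq s\leq0).
\]
Compose $v$ with the flow of a vector field supported in $|s|<1$ and equal to $\cos(2\vartheta)\,\partial_s$ near $s=0$. Since $v$ is harmonic on both sides and vanishes at $s=0$, the first variation of the Dirichlet integral is, up to sign,
\[
\int_0^{2\pi}\big(v_s(0^+,\vartheta)^2-v_s(0^-,\vartheta)^2\big)\cos2\vartheta\,d\vartheta=-4\pi\kappa^2\neq0.
\]
On $|s|\leq1$, the function $v/\kappa$ does not depend on $\kappa$. So flowing for a fixed short time in the right direction lowers the Dirichlet integral by $c_0\kappa^2$. This proves (3).
\end{proof}

\begin{lem}\label{lem:B}
Let $L=\frac1{2\pi}\log(1/|t|)$ and $|t'|=|t|$. Uniformly for $\tau$ near $\mathbf i$ and for $\arg t,\arg t'$ in a bounded interval,
\[
B(\tau,t)=4L+O(1),\qquad B(\mathbf i,t')\leq B(\tau,t)+O\big(L^{-1/2}+L|\tau-\mathbf i|\big).
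\]
\end{lem}
\begin{proof}
Recall that $B$ is the least Dirichlet integral of a function $v$ running from $0$ to $1$ across an embedded annulus homotopic to $\beta$. The minimum is attained by the height function of the Jenkins--Strebel differential. Give the plumbing cylinder flat coordinates $(s,\vartheta)$ in which it has circumference $1$ and length $L+O(1)$.

Take an annulus that meets the cylinder in two strips of width $1/2$, with $v$ linear across each, and that has bounded geometry elsewhere. This shows that $B\leq4L+O(1)$. The extremal $v$ satisfies $\int|v_\vartheta|\,d\vartheta\geq2$ on every circle, so on the cylinder $\int v_\vartheta^2\geq4L-O(1)$. This proves the first estimate, and also shows that $\int v_s^2=O(1)$ there.

Changing $t$ to $t'$ is realized by a shear of the cylinder, which replaces $v_s$ by $v_s+O(1/L)v_\vartheta$. By Cauchy--Schwarz, this changes the Dirichlet integral by $O(L^{-1/2})$. Changing $\tau$ to $\mathbf i$ is realized by a map of dilatation $1+O(|\tau-\mathbf i|)$, which accounts for the other error term.
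\end{proof}

\subsection{Construction of the wells}
\begin{proof}[Proof of Theorem D]
For $n=1,\dots,M$, consider the disjoint closed subsets
\[
\mathcal X_n=\big\{|\tau-\mathbf i|\leq\delta,\ \ 0<|t|\leq\delta',\ \ 2\pi n\leq\arg t\leq2\pi n+\pi\big\}
\]
of $\T_2$. Choose $\delta$ small, and then $\delta'$ much smaller. By Lemma \ref{lem:A}, $A$ is bounded away from $4$ on the face $|\tau-\mathbf i|=\delta$ and on the compact face $|t|=\delta'$. For $\epsilon>0$, the function $\Phi=A+\epsilon B$ is proper on $\mathcal X_n$. We claim that for small $\epsilon$, all of its minimizers on $\mathcal X_n$ are interior.

Evaluating at $\tau=\mathbf i$ and $t=i\epsilon$ gives
\begin{equation}\label{eq:test}
\min_{\mathcal X_n}\Phi\leq4+\tfrac2\pi\epsilon\log(1/\epsilon)+C\epsilon.
\end{equation}
The right side tends to $4$, so a minimizer $(\tau,t)$ on the boundary must have $t$ real. In that case Lemma \ref{lem:A}(2), Lemma \ref{lem:B}, and \eqref{eq:test} give
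\[
\frac{|\tau-\mathbf i|^2}{2\epsilon}+4\pi\frac{|t|}{\epsilon}-\frac2\pi\log\frac{|t|}{\epsilon}\leq C.
\]
Hence $|t|$ is comparable to $\epsilon$, and $|\tau-\mathbf i|=O(\sqrt\epsilon)$. Let $|t'|=|t|$ and $\arg t'=2\pi n+\pi/2$. The error term in the second estimate of Lemma \ref{lem:B} tends to zero with $\epsilon$. By Lemma \ref{lem:A}(2) and (3),
\[
\Phi(\mathbf i,t')-\Phi(\tau,t)\leq-c_0|t|+C|t|^2+o(\epsilon)<0.
\]
This contradiction proves the claim.

So $\Phi$ has $M$ disjoint wells. Take three Fuchsian representations far along the rays for $a_1+a_2$, $b_1+b_2$, and $\beta$, with speeds adjusted to $\epsilon$ and $\nu$, and keep the other $r-3$ factors fixed. The rescaled energy of the product converges locally uniformly to $\Phi$, so it eventually has $M$ local minima. This proves the theorem for $g=2$.

For $g>2$, restrict the representation to a subgroup of index $g-1$. The $M$ minimal maps remain minimal, and they remain distinct because lifting embeds $\T_2$ in $\T_g$.
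\end{proof}

\end{document}
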